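\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\let\leq\leqslant
\let\geq\geqslant

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\e}{{\rm e}}

\title{\bfseries The self-dual point of the planar random-cluster model \\
                 is critical: a short proof by induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of the theorem of Beffara and Duminil-Copin that,
  for every $q\geq1$, the random-cluster model on the square lattice is
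  critical at $\sqrt q/(1+\sqrt q)$, with exponential decay of
  connectivities below this value. The proof uses no crossing estimate,
  no influence or decision-tree inequality, and no differentiation. Their
  place is taken by one stochastic domination, proved by induction on the
  edges of a finite graph, which extends an argument of Vanneuville from
  Bernoulli percolation to all $q\geq1$. The triangular and hexagonal
  lattices are also covered.
\end{abstract}

\section*{Introduction}

The random-cluster model of Fortuin and Kasteleyn~\cite{FK} places bond
percolation and the Ising and Potts models in a single family. On a finite
graph it selects a random set of open edges, giving each configuration the
weight
\[ y^{\#\,\text{open edges}}\;q^{\#\,\text{clusters}},
   \qquad\text{where } y=\frac p{1-p}. \]
When $q\geq1$ the model has infinite-volume limits, and an infinite cluster
appears as $p$ crosses a critical value $p_c(q)$.

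Planar duality exchanges the parameters $y$ and $q/y$. Since the square
lattice is its own dual, this singles out $y=\sqrt q$, that is, the
\emph{self-dual point} $p_{sd}(q)=\sqrt q/(1+\sqrt q)$. Beffara and
Duminil-Copin~\cite{BDC} showed that the transition takes place there. The
purpose of this article is to give a short proof of their result.

\begin{theorem}\label{critical_value}
  For every $q\geq1$, the random-cluster model on $\Z^2$ has critical point
  \[ p_c(q)=\frac{\sqrt q}{1+\sqrt q}. \]
\end{theorem}

The cases $q=2$~\cite{Onsager}, $q=1$~\cite{Kesten} and $q$
large~\cite{LMMRS} came first. The proof of~\cite{BDC} for general $q$
combines a Russo--Seymour--Welsh estimate on the torus with the influence
inequality of Graham and Grimmett~\cite{GG}. Later proofs~\cite{DM,DRT18}
dispense with the torus but still rest on crossing probabilities and
influences. The simplest earlier proof that we know is that of
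Duminil-Copin, Raoufi and Tassion~\cite{DRT19}. It extends the OSSS
inequality~\cite{OSSS} to monotonic measures, bounds the revealments of a
family of decision trees, and analyzes the resulting system of differential
inequalities. Hutchcroft~\cite{Hutchcroft} developed that method to control
the volume of clusters.

Like these works, we also prove that the transition is sharp.

\begin{theorem}\label{exponential_decay}
  Fix $q\geq1$ and $p<p_c(q)$. There are constants $c,C\in(0,\infty)$ such
  that every infinite-volume random-cluster measure $\phi$ on $\Z^2$ with
  parameters $(p,q)$ satisfies
  \[ \phi(u\leftrightarrow v)\leq C\e^{-c|u-v|}
     \qquad\text{for all }u,v\in\Z^2. \]
\end{theorem}

\bigskip

The proof has one new ingredient. Let $\C_o$ be the cluster of a vertex
$o$. Penalize the model by the factor $\e^{-h|\C_o|}$, and let $m$ be the
mean of this factor. We show that \emph{the penalized model dominates the
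ordinary model with parameter $my$}. Below the critical point, $m$ tends to
$1$ as $h$ tends to $0$, so an arbitrarily small decrease of $y$ gives
$|\C_o|$ an exponential tail. This is Theorem~\ref{exponential_decay}.
Theorem~\ref{critical_value} then follows, as in~\cite{DRT19}, from
classical planar arguments; we use those of Peierls and Zhang, and give
both in full.

For $q=1$ this strategy is due to Vanneuville~\cite{Van22,Van23}, who was
inspired by Russo~\cite{Russo}. He writes the penalization as a
conditioning on a ghost field, a device familiar from~\cite{AB}. We take
from~\cite{Van23} the form of the domination, the idea of proving it edge
by edge along an exploration of $\C_o$, and the deduction of exponential
decay from it. Vanneuville reports in~\cite{Van22,Van23} that he could not
extend the method to dependent models, and names the random-cluster model
in~\cite{Van22}. There is indeed an obstacle. For $q>1$, an edge is more
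likely to be open when its endpoints are connected by other edges, and the
penalization makes such connections rarer in a non-local way. Our
observation is that this effect need not be estimated. The connection is an
increasing event in a system with one edge fewer, so the induction
hypothesis already controls it.

\bigskip

Under the usual coupling with the Potts model, $y=\e^\beta-1$, and the
spontaneous magnetization is a positive multiple of the percolation
probability of the wired measure~\cite{Grimmett}.
Theorem~\ref{critical_value} therefore has the following translation.

\begin{theorem}\label{potts}
  For every integer $q\geq2$, the Potts model on $\Z^2$ with $q$ colors and
  Hamiltonian $-\sum_{uv}\delta_{\sigma_u,\sigma_v}$ has critical inverse
  temperature $\log(1+\sqrt q)$.
\end{theorem}

The domination does not depend on the lattice, so the remaining result
of~\cite{BDC} needs only the star-triangle relation.

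\begin{theorem}\label{triangular}
  For $q\geq1$, the number $y_c=p_c/(1-p_c)$ is the positive root of
  $y^3+3y^2-q$ on the triangular lattice, and of $y^3-3qy-q^2$ on the
  hexagonal lattice. Theorem~\ref{exponential_decay} holds on both
  lattices.
\end{theorem}

Our argument does not reach $q<1$, where monotonicity fails. Nor does it
give the crossing estimates at $p_{sd}$ proved in~\cite{BDC}, or the
finite-volume wired bound of~\cite{DRT19}; the four theorems above need
neither.

\bigskip

Section~\ref{sec:basic} lists the textbook facts that we use and recalls
Zhang's argument. The domination is proved in Section~\ref{sec:comparison}.
Theorems~\ref{critical_value} and~\ref{exponential_decay} are deduced in
Section~\ref{sec:proofs}, and Theorem~\ref{triangular} in
Section~\ref{sec:triangular}.

\section{Basic features of the model}
\label{sec:basic}

We fix $q\geq1$ and index measures by $y=p/(1-p)\in(0,\infty)$. The facts
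stated without proof in this section are in Chapters 3--6
of~\cite{Grimmett}. They are our only external input.

\paragraph{Definition of the random-cluster model.}

Let $G=(V,E)$ be a finite graph. A configuration $\omega$ is a subset of
$E$, whose elements are the \emph{open} edges. The connected components of
$(V,\omega)$ are the \emph{clusters}. We write $k(\omega)$ for their number
and $\C_v$ for the vertex set of the cluster of $v$. The (free)
random-cluster measure is the probability measure
\[ \phi_{y,G}(\omega)\propto y^{|\omega|}q^{k(\omega)}. \]
A configuration on a subgraph is extended by declaring all other edges
closed. If $\rho$ is a measure and $A,B\subset E$ are disjoint, then
$\rho^{A,B}$ denotes $\rho$ conditioned on the edges of $A$ being open and
those of $B$ being closed.

\paragraph{The domain Markov property.}

We need only the following case, which is immediate from the definition.
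Let $S\subset V$, and condition on the states of the edges having an
endpoint in $S$. If all edges between $S$ and $V\setminus S$ are closed,
then the remaining edges have law $\phi_{y,G\setminus S}$.

\paragraph{Monotonicity.}

Write $\rho\preceq\rho'$ if $\rho[f]\leq\rho'[f]$ for every bounded
increasing function $f$. Because $q\geq1$,
\begin{equation}\label{monotone}
  \phi_{y,G}^{A,B}\preceq\phi_{y',G}^{A',B'}
  \qquad\text{whenever } y\leq y',\ A\subset A',\ B\supset B'.
\end{equation}
In particular $\phi_{y,H}\preceq\phi_{y,G}$ for every subgraph $H$ of $G$.

\paragraph{Infinite-volume measures and the critical point.}

Let $\bL$ be the square, triangular or hexagonal lattice, drawn regularly
with edges of length $1$ and symmetrically about both coordinate axes. It
is vertex-transitive, and we fix a vertex $o$.

As $G$ increases to $\bL$, the measures $\phi_{y,G}$ increase to the
\emph{free} measure $\phi^0_y$. Wiring the boundary of $G$ leads instead to
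the \emph{wired} measure $\phi^1_y$, and every infinite-volume measure lies
between these two. Both are increasing in $y$, invariant under the
symmetries of $\bL$, and ergodic. Both satisfy the FKG inequality: two
increasing events, or two decreasing events, are positively correlated.
They coincide for all but countably many $y$ (\cite[Theorem~4.60]{Grimmett};
see~\cite{Jonasson} for lattices other than $\Z^d$), so that
\begin{equation}\label{free_wired}
  \phi^0_y\preceq\phi^1_y\preceq\phi^0_{y'}\qquad\text{for }y<y'.
\end{equation}
They thus share a critical point $y_c(\bL)=p_c/(1-p_c)\in(0,\infty)$. Under
either measure, almost surely, there is no infinite cluster if
$y<y_c(\bL)$, and there is exactly one if $y>y_c(\bL)$. Uniqueness is the
theorem of Burton and Keane~\cite{BK}.

\paragraph{Planar duality.}

The dual lattice $\bL^\star$ has a vertex at the center of each face of
$\bL$. The dual configuration $\omega^\star$ consists of the edges of
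$\bL^\star$ that cross closed edges of $\bL$. If $\omega$ has law
$\phi^0_y$ on $\bL$, then $\omega^\star$ has law $\phi^1_{q/y}$ on
$\bL^\star$. We regard $\omega$ and $\omega^\star$ as disjoint subsets of
the plane.

\paragraph{The inequality $p_c\geq p_{sd}$.}

This half of Theorem~\ref{critical_value} is classical, and its proof is
due to Zhang; see~\cite[Theorem~6.17]{Grimmett}. On the three lattices it
takes the following form.

\begin{lemma}\label{zhang}
  We have $y_c(\bL)\,y_c(\bL^\star)\geq q$.
\end{lemma}

\begin{proof}
  Otherwise there is $y$ with $y>y_c(\bL)$ and $q/y>y_c(\bL^\star)$. Under
  $\phi^0_y$, each of $\omega$ and $\omega^\star$ then has exactly one
  infinite cluster.

  Let $D$ be a closed disc centered at the origin. The axes cut its
  boundary into four closed arcs $I_1,\dots,I_4$, in cyclic order. Let
  $F_i$ be the increasing event that $\omega$ contains a simple curve that
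  starts on $I_i$, goes to infinity, and does not return to $D$. If the
  infinite cluster meets $D$, then some $F_i$ occurs. By symmetry and the
  FKG inequality,
  \[ \phi^0_y(F_i^c)^4\leq\phi^0_y(F_1^c\cap\dots\cap F_4^c)
     \leq\phi^0_y(\text{the infinite cluster misses }D), \]
  which tends to $0$ as $D$ grows. The same holds for the analogous events
  $F_i^\star$ for $\omega^\star$. So for large $D$, the event
  $F_1\cap F_2^\star\cap F_3\cap F_4^\star$ has positive probability.

  On this event the four curves are disjoint, since two curves of the same
  type could meet only by enclosing a curve of the other type. By
  uniqueness, the starting points of the primal curves are joined in
  $\omega$, and those of the dual curves are joined in $\omega^\star$. Take
  a larger concentric disc $D'$ containing both connections. The four
  curves first hit $\partial D'$ in the order primal, dual, primal, dual.
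  Inside $D'$, the two primal hitting points are joined in $\omega$ and the
  two dual ones in $\omega^\star$. These two connections must cross, which
  is impossible.
\end{proof}

\section{A comparison inequality for the size of clusters}
\label{sec:comparison}

The goal of this section is the following bound, valid at every value of
$y$.

\begin{theorem}\label{tail}
  Let $y,h>0$ and $m:=\phi^0_y[\e^{-h|\C_o|}]$. Then, for every $n\geq1$,
  \[ \phi^0_{my}(|\C_o|\geq n)\leq\frac{\e^{-hn}}m. \]
\end{theorem}

Here $\e^{-\infty}=0$, and $m>0$ because $o$ is isolated with positive
probability. The theorem comes from a statement about finite graphs.

\begin{proposition}\label{domination}
  Let $G=(V,E)$ be a finite graph, let $o\in V$ and $y,h>0$, and suppose
  that
  \begin{equation}\label{hypothesis}
    0<m\leq\phi_{y,G}[\e^{-h|\C_v|}]\qquad\text{for every }v\in V.
  \end{equation}
  Then $\phi_{my,G}\preceq\mu$, where $\mu$ is the probability measure
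  \[ \mu(\omega):=\frac{\e^{-h|\C_o(\omega)|}\,\phi_{y,G}(\omega)}
                      {\phi_{y,G}[\e^{-h|\C_o|}]}. \]
\end{proposition}

We first derive the theorem from the proposition.

\begin{proof}[Proof of Theorem~\ref{tail}]
  Let $G$ be a finite subgraph of $\bL$ containing $o$. Since
  $\phi_{y,G}\preceq\phi^0_y$ and $\e^{-h|\C_v|}$ is decreasing,
  transitivity gives~\eqref{hypothesis}. Apply the proposition to the
  increasing function $\e^{h|\C_o|}$:
  \[ \e^{hn}\,\phi_{my,G}(|\C_o|\geq n)\leq\phi_{my,G}[\e^{h|\C_o|}]
     \leq\mu[\e^{h|\C_o|}]=\frac1{\phi_{y,G}[\e^{-h|\C_o|}]}\leq\frac1m. \]
  The event $\{|\C_o|\geq n\}$ depends on finitely many edges, so we may
  let $G$ increase to $\bL$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{domination}]
  Write $\nu:=\phi_{my,G}$, and note that $m\leq1$.

  \paragraph{Setting of the induction.}

  Call a pair $(A,B)$ of disjoint subsets of $E$ \emph{admissible} if the
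  edges of $A$, together with the vertex $o$, form a connected graph. Let
  $K$ be the vertex set of this graph. We prove that
  \begin{equation}\label{induction}
    \nu^{A,B}\preceq\mu^{A,B}\qquad\text{for every admissible pair }(A,B),
  \end{equation}
  by induction on the number of edges outside $A\cup B$. The proposition is
  the case $A=B=\emptyset$.

  Suppose first that every edge with an endpoint in $K$ lies in $A\cup B$;
  this includes the base case. The conditioning then forces $\C_o=K$, so
  the factor $\e^{-h|\C_o|}$ is constant and $\mu^{A,B}=\phi_{y,G}^{A,B}$.
  Thus~\eqref{induction} follows from~\eqref{monotone}.

  Otherwise, pick an edge $e=uv$ outside $A\cup B$ with $u\in K$. Let
  $\mu_+$ and $\mu_-$ denote $\mu^{A,B}$ conditioned on $e$ being open and
  closed respectively, and define $\nu_\pm$ likewise. The pairs
  $(A\cup\{e\},B)$ and $(A,B\cup\{e\})$ are admissible, so the induction
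  hypothesis gives
  \begin{equation}\label{known}
    \nu_+\preceq\mu_+\qquad\text{and}\qquad\nu_-\preceq\mu_-.
  \end{equation}

  \paragraph{Comparison at the edge $e$.}

  Set $a:=\mu^{A,B}(e\text{ is open})$ and
  $b:=\nu^{A,B}(e\text{ is open})$. We claim that $a\geq b$. Define
  \[ g:=\begin{cases}1&\text{if }v\in\C_o,\\
                     1/q&\text{otherwise,}\end{cases}
     \qquad\qquad
     w:=\begin{cases}1&\text{if }v\in\C_o,\\
                     \e^{-h|\C_v|}&\text{otherwise.}\end{cases} \]
  Consider a configuration in which $A$ is open and $B\cup\{e\}$ is closed,
  so that $u\in\C_o$. If $v\in\C_o$, opening $e$ changes no cluster.
  Otherwise it merges $\C_v$ into $\C_o$. In both cases it multiplies the
  $\nu$-weight by $myg$ and the $\mu$-weight by $ygw$. Summing over these
  configurations,
  \begin{equation}\label{odds}
    \frac b{1-b}=my\,\nu_-[g],\qquad\qquad\frac a{1-a}=y\,\mu_-[gw].
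  \end{equation}

  Now condition $\mu_-$ on $\C_o=S$. If $v\in S$, then $w=1\geq m$. Suppose
  that $v\notin S$. The factor $\e^{-h|\C_o|}$ is now constant, and all
  edges of $A\cup\{e\}$ have an endpoint in $S$. By the domain Markov
  property, the configuration outside $S$ has law $\phi_{y,H}$, where $H$
  is $G$ with the vertices of $S$ and the edges of $B$ removed. Since
  $\phi_{y,H}\preceq\phi_{y,G}$,
  \[ \mu_-[w\mid\C_o=S]=\phi_{y,H}[\e^{-h|\C_v|}]
     \geq\phi_{y,G}[\e^{-h|\C_v|}]\geq m. \]
  The function $g$ is determined by $\C_o$, and it is increasing because
  $q\geq1$. These two facts give, in turn,
  \begin{equation}\label{key}
    \mu_-[gw]\;\geq\;m\,\mu_-[g]\;\geq\;m\,\nu_-[g],
  \end{equation}
  where the second step uses~\eqref{known}. By~\eqref{odds}, $a\geq b$.

  \paragraph{End of the induction.}

  Let $f$ be increasing. By~\eqref{monotone}, $\nu_+[f]\geq\nu_-[f]$.
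  Using~\eqref{known} and then $a\geq b$, we get
  \begin{align*}
    \mu^{A,B}[f]=a\,\mu_+[f]+(1-a)\,\mu_-[f]
      &\geq a\,\nu_+[f]+(1-a)\,\nu_-[f]\\
      &\geq b\,\nu_+[f]+(1-b)\,\nu_-[f]=\nu^{A,B}[f].\qedhere
  \end{align*}
\end{proof}

\begin{remark}
  When $q=1$, the function $g$ is constant and the argument is essentially
  that of~\cite{Van23}. The second inequality in~\eqref{key} is the step
  that handles dependence. No monotonicity property of $\mu$ is used.
  Planarity plays no role either, so Theorem~\ref{tail} holds on every
  locally finite vertex-transitive graph.
\end{remark}

\section{The proofs of Theorems~\ref{critical_value}
and~\ref{exponential_decay}}
\label{sec:proofs}

Both proofs are written for any of the three lattices $\bL$.

\begin{proof}[Proof of Theorem~\ref{exponential_decay}]
  Let $y<y'<y_c(\bL)$. Under $\phi^0_{y'}$ the cluster $\C_o$ is almost
  surely finite, so $m:=\phi^0_{y'}[\e^{-h|\C_o|}]$ tends to $1$ as $h$
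  decreases to $0$. Fix $h>0$ such that $my'>y$. By~\eqref{free_wired} and
  Theorem~\ref{tail}, every infinite-volume measure $\phi$ with parameter
  $y$ satisfies
  \begin{equation}\label{volume}
    \phi(|\C_u|\geq t)\leq\phi^0_{my'}(|\C_o|\geq t)\leq\frac{\e^{-ht}}m
  \end{equation}
  for every vertex $u$ and every $t\geq0$. If $u\leftrightarrow v$, then
  $|\C_u|\geq|u-v|$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{critical_value}]
  We show that
  \begin{equation}\label{product}
    y_c(\bL)\,y_c(\bL^\star)=q.
  \end{equation}
  For the square lattice this reads $y_c=\sqrt q$, which is the theorem.
  Lemma~\ref{zhang} gives one inequality, and Peierls' argument gives the
  other.

  Let $y<y_c(\bL)$ and $r>0$. Suppose that $\omega^\star$ has no infinite
  cluster. Take the faces of $\bL$ that meet the disc of radius $r$ about
  the origin, and all faces connected to them in $\omega^\star$. Their
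  union is bounded and connected, and the edges on its boundary are open.
  Hence an open circuit surrounds the disc. Any vertex $x$ of this circuit
  satisfies $|x|\geq r$, and also $|\C_x|\geq|x|$, because the circuit
  surrounds the origin. By~\eqref{volume},
  \[ \phi^0_y(\omega^\star\text{ has no infinite cluster})
     \leq\sum_{x\in\bL:\,|x|\geq r}\frac{\e^{-h|x|}}m
     \xrightarrow[r\to\infty]{}0. \]
  Since $\omega^\star$ has law $\phi^1_{q/y}$, we conclude that
  $q/y\geq y_c(\bL^\star)$. Letting $y$ increase to $y_c(\bL)$
  proves~\eqref{product}.
\end{proof}

\begin{remark}
  Theorem~\ref{tail} implies $my\leq y_c$ for all $y,h>0$. Letting $h$ tend
  to $0$ gives an explicit form of the mean-field bound of~\cite{DRT19}:
  \[ \phi^0_y(|\C_o|=\infty)\geq1-\frac{y_c}y=\frac{p-p_c}{p(1-p_c)}
     \qquad\text{for }p>p_c. \]
\end{remark}

\section{The critical point for the triangular and hexagonal lattices}
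\label{sec:triangular}

The triangular lattice $\bT$ and the hexagonal lattice $\bH$ are dual to
each other. Exponential decay and~\eqref{product} have been proved for
them above. One more relation between their critical points is needed, and
the classical star-triangle transformation~\cite[Section~6.6]{Grimmett}
supplies it.

\begin{proof}[Proof of Theorem~\ref{triangular}]
  Let $y>0$ solve $y^3+3y^2=q$, and set $z:=q/y$, so that
  $z^3-3qz-q^2=0$. The upward triangles of $\bT$ partition its edges.
  Replacing each of them by a star, that is, a new vertex joined to the
  three corners, produces a copy of $\bH$.

  A triangle or a star may connect no two corners, one given pair only, or
  all three. For a triangle with parameter $y$, these outcomes have total
  weights
  \[ (1,\ y,\ y^3+3y^2)=(1,\ y,\ q). \]
  For a star with parameter $z$, counting a factor $q$ when the center is
  isolated, they have total weights
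  \[ (q+3z,\ z^2,\ z^3)=\frac{z^2}y\,(1,\ y,\ q). \]
  Let $G$ be a finite union of upward triangles containing $o$, and let
  $G'$ be the corresponding union of stars. As the weights are
  proportional, the number $N$ of vertices of $\bT$ connected to $o$ has
  the same law under $\phi_{y,G}$ and $\phi_{z,G'}$. On each lattice,
  $\{N\geq n\}$ depends on finitely many edges. Letting $G$ increase to
  $\bT$ and then $n$ tend to infinity, we find that $o$ lies in an infinite
  cluster with the same probability under $\phi^0_y$ on $\bT$ and under
  $\phi^0_z$ on $\bH$.

  By~\eqref{product}, $yz=y_c(\bT)\,y_c(\bH)$. If $y\neq y_c(\bT)$, one of
  these two measures would therefore be super-critical and the other
  sub-critical, a contradiction. Hence $y_c(\bT)=y$ and $y_c(\bH)=z$.
\end{proof}

\end{document}
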